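\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Wave operators for oscillating potentials]{Wave operators and dispersion for oscillating potentials on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $1<p<\infty$ for which the wave operators of
$-d^2/dx^2+c|x|^{-\beta}\sin(2|x|^\alpha)$ are bounded on $L^p(\R)$. If $\alpha+\beta<2$, only $p=2$ is allowed. If $\alpha+\beta\ge2$, every $p$ is allowed, except that for the Wigner--von Neumann potential an embedded eigenvalue or half-bound state can remove an explicit range. For that potential we also find the exact exponent of $L^1\to L^\infty$ decay. No spectral assumptions are made.
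\end{abstract}

\maketitle

\section{Introduction}

We first fix the setting. Let $H_0=-d^2/dx^2$ and $H=H_0+V$ on $L^2(\R)$, with $V$ real and locally integrable. Each $V$ below is the sum of an integrable function, a bounded function vanishing at infinity, and the derivative of such a function. Thus $H$ is defined as a form sum and has essential spectrum $[0,\infty)$. We write $P_{ac}$ for its absolutely continuous projection and
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}.$$
Our subject is the classical family of oscillating potentials
\begin{equation}\label{family}
V(x)=c\,\frac{\sin(2|x|^\alpha)}{|x|^\beta}+O(|x|^{-2-\eta}),\qquad |x|\to\infty,
\end{equation}
where $c\neq0$ and $\alpha,\eta>0$. We always assume
\begin{equation}\label{range}
s:=\alpha+\beta-1>0,\qquad \max(s,\beta)>\tfrac12 .
\end{equation}
These conditions make the first and second order corrections to the phase of a plane wave converge, so that $W_\pm$ need no modification.\footnote{For the $L^2$ theory of \eqref{family} see \cite{BD,JM,Wh}. We include a proof of existence and completeness because we need a formula for $W_\pm$.} The main theorem is the following classification.

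\begin{theorem}\label{main}
Assume \eqref{family} and \eqref{range}. Then $W_\pm$ exist and are complete. Let $1<p<\infty$ and $p\ne2$.
\begin{enumerate}
\item If $\alpha+\beta<2$, then $W_\pm$ are unbounded on $L^p$.
\item If $\alpha+\beta\ge2$ and $(\alpha,\beta)\ne(1,1)$, then $W_\pm$ are bounded on $L^p$.
\item If $\alpha=\beta=1$, then $W_\pm$ are unbounded on $L^p$ if and only if
$$4/p\le|c|\le4-4/p$$
and $-\phi''+V\phi=\phi$ has a nonzero solution tending to zero at $\pm\infty$.
\end{enumerate}
\end{theorem}

Part (2) includes potentials that do not decay, such as $\sin(2x^2)$. The solution in (3) can occur for every $c$: take $V=c\sin(2|x|)/|x|$ outside $(-1,1)$ and a suitable constant inside.

Boundedness of $W_\pm$ on $L^p(\R)$ was proved in \cite{AY,We}. D'Ancona and Fanelli \cite{DF} weakened the hypothesis to $\jb x^2V\in L^1$, or $\jb xV\in L^1$ if zero is not a resonance; here $\jb x=(1+x^2)^{1/2}$. The dispersive estimate is known for $\jb xV\in L^1$ \cite{GS,EKMT}, and Goldberg and Schlag \cite{GS} asked whether weaker assumptions suffice. For \eqref{family} all of these results need $\beta>2$. Hoshiya and Taira \cite{HT1,HT2} recently treated slowly decaying potentials, under symbol estimates that exclude \eqref{family} when $\beta\le 2$. We know of no earlier case of Theorem \ref{main} with $\beta\le2$.

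The positive results hold in a larger class. We say $V\in\V$ if $V=Q'+Q^2+U$, where $Q$ is real and locally absolutely continuous, and for some $0<\eta\le1$, as $x\to\pm\infty$,
\begin{enumerate}
\item $U(x)=a_\pm x^{-2}+O(|x|^{-2-\eta})$ with $a_\pm\le0$;
\item $Q(x)=P_\pm(x)/x+q(x)$, where $P_\pm(x)=\sum_\kappa p_\pm(\kappa)e^{2i\kappa x}$ is a real-valued finite sum over real $\kappa\ne0$;
\item $q(x)=O(|x|^{-1})$ and $\sup_{\xi\in\R}\bigl|\int_x^{\pm\infty}q(y)e^{i\xi y}dy\bigr|=O(|x|^{-\eta})$.
\end{enumerate}
If moreover $q(x)=O(|x|^{-1-\eta})$, we say $V\in\V_1$.

Let $\K$ consist of $0$ and the positive $\kappa$ occurring in $P_+$ or $P_-$. Put $\gamma_\pm=|p_\pm(\kappa)|$ and $\gamma=\gamma(\kappa)=\min(\gamma_+,\gamma_-)$. A positive $\kappa\in\K$ is \emph{exceptional} if $H\phi=\kappa^2\phi$ has a nonzero solution tending to zero at $\pm\infty$. It is \emph{singular} if in addition $\gamma<1$. Define
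$$\sigma=\max_{\kappa\text{ singular}}\min(\gamma,1-\gamma),$$
with $\sigma=0$ if there is no singular $\kappa$.

\begin{theorem}\label{Lp}
Let $V\in\V$ and $1<p<\infty$. Then $W_\pm$ exist and are complete. They are bounded on $L^p$ if and only if $p=2$ or $p\sigma<1$.
\end{theorem}

\begin{theorem}\label{disp}
Let $V\in\V_1$ and $d(t)=\|e^{-itH}P_{ac}\|_{L^1\to L^\infty}$.
\begin{enumerate}
\item If $\sigma=0$, then $d(t)\le C|t|^{-1/2}$ for all $t\ne0$.
\item If $0<\sigma<\frac12$ and $\eta>\frac12$, then for $|t|\ge2$
$$d(t)\le C|t|^{-\mu},\qquad \mu=\min\Bigl(\frac{1-\sigma}2,\,1-2\sigma\Bigr),$$
and $\mu$ cannot be increased.
\item If $\sigma=\frac12$ and $\eta>\frac12$, then $d(t)$ is $O(1/\log|t|)$ but not $o(1/\log|t|)$ as $|t|\to\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{disp} applies to \eqref{family} when $\alpha+\beta>2$, where $\sigma=0$, and when $\alpha=\beta=1$, where $\gamma=|c|/4$. We do not decide the $L^1\to L^\infty$ estimate for the other pairs $(\alpha,\beta)$.

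Hoshiya and Taira \cite[\S1.4]{HT2} asked about low energy $L^p$ bounds for repulsive potentials of size $\jb x^{-\mu}$ and for $V=(\jb x^{1-\mu}\sin\log\jb x)'$. The next theorem answers both questions negatively for the usual wave operators in the short range case $1<\mu<2$. Their examples with $\mu=1$ are not covered.

\begin{theorem}\label{symbol}
Let $1<\mu<2$ and $|V|+\jb x|V'|\le C\jb x^{-\mu}$. If
$$\limsup_{x\to\infty}x^{\mu-1}\Bigl|\int_x^\infty V\Bigr|>0,$$
then $W_\pm$ are unbounded on $L^p$ for every $p\neq2$, even after a cutoff to low energies.
\end{theorem}

We rely on two groups of standard results; see \cite{E} for the first and \cite{G} for the second. Let $\hat f(k)=\int e^{-ikx}f(x)dx$, and let $\M_p$ be the Banach algebra of Fourier multipliers of $L^p(\R)$. Thus $\M_2=L^\infty$, and $\M_1$ consists of the Fourier transforms of finite measures.

\begin{theorem}[Levinson]\label{lev}
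Let $M$ be a Hermitian matrix and $K\in L^1$. For each eigenpair $(\lambda,e)$ of $M$, the system $Z'=(M/x+K(x))Z$ has a solution $x^\lambda(e+o(1))$ as $x\to\infty$.
\end{theorem}

\begin{theorem}\label{facts}
Let $1\le p<\infty$.
\begin{enumerate}
\item \textup{(Mikhlin)} If $|m(k)|+|(k-\kappa)m'(k)|\le C$ and $p>1$, then $m\in\M_p$.
\item \textup{(Wiener)} If $m$ is in the closure of $\C+\widehat{L^1}$ in $\M_p$ and $\inf|m|>0$, then $1/m\in\M_p$.\footnote{A character of the closure restricts to a character of $\C+\widehat{L^1}$, so it is evaluation at a point of $\R\cup\{\infty\}$.}
\item \textup{(Bernstein)} If $m$ is supported in an interval of length $\delta$, then $|\int m\hat f|\le C\delta^{1/p}\|m\|_{\M_p}\|f\|_p$.
\item \textup{(van der Corput)} If $\vartheta$ is real and $|\vartheta''|\ge\lambda$ on an interval $I$, then $|\int_Ie^{i\vartheta}m|\le C\lambda^{-1/2}(\sup_I|m|+\int_I|m'|)$.
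\end{enumerate}
\end{theorem}

Section 2 rewrites the Schr\"odinger equation as a first order system for two amplitudes. For a wave number at distance $\delta$ from $\K$ we cut the line at $|x|\approx1/\delta$. Section 3 treats the inner part by comparison with the critical energy. Section 4 treats the outer part by solving the system in $\M_p$, and then joins the two parts.\footnote{Passing from conditionally summable coefficients to a first order recursion and inverting in a Wiener algebra appears in \cite{R} for Jacobi matrices; see \cite{FHMP,EKMT} for Schr\"odinger operators. The substitution $(I-D)Z$ used repeatedly below is due to Harris and Lutz \cite{HL}. Power laws for the Jost function and the spectral density at a Wigner--von Neumann resonance were found in \cite{HKS,K,NS}. We need bounds that are also uniform in $x$ and hold in multiplier norms.} This gives Theorems \ref{Lp} and \ref{disp} in Section 5. The negative results have a different source: far from the origin, $W_-$ acts on slow waves by a phase whose curvature can be made arbitrarily large. We compute this phase in Section 6 and prove Theorems \ref{main} and \ref{symbol} in Section 7.

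\section{The amplitude equation}

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Equations such as $Hu=k^2u$ are meant as differential equations. Since $W_+$ is the complex conjugate of $W_-$, we only consider $W_-$.

Let $V=Q'+Q^2+U$ with $Q\to0$ at $\pm\infty$; the choice $Q=0$ is allowed. For $Hu=k^2u$ and $k\ne0$, put $v=u'-Qu$ and define $A=(A_1,A_2)^t$ by
$$u=e^{ikx}A_1+e^{-ikx}A_2,\qquad v=ik(e^{ikx}A_1-e^{-ikx}A_2).$$
From $u'=Qu+v$ and $v'=(U-k^2)u-Qv$ we get
\begin{equation}\label{sys}
A'=BA,\qquad B=Q\begin{pmatrix}0&e^{-2ikx}\\e^{2ikx}&0\end{pmatrix}
+\frac U{2ik}\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix}.
\end{equation}
For real $k$ the propagators of \eqref{sys} lie in $SU(1,1)$, so $|A_1|^2-|A_2|^2$ is constant.

Suppose that \eqref{sys} has matrix solutions $\Phi_\pm$ tending to $I$ at $\pm\infty$, and let $T=\Phi_+^{-1}\Phi_-$. Since $|T_{22}|\ge1$, a solution is determined by its incoming data $(A_1(-\infty),A_2(+\infty))$. Let $\psi_1,\psi_2$ have incoming data $(1,0)$ and $(0,1)$. The row $\psi=(\psi_1,\psi_2)$ is
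\begin{equation}\label{psi}
\psi=(e^{ikx},e^{-ikx})\,\Phi_\pm S_\pm,
\end{equation}
where
$$S_+=\begin{pmatrix}1/T_{22}&T_{12}/T_{22}\\0&1\end{pmatrix},\qquad
S_-=\begin{pmatrix}1&0\\-T_{21}/T_{22}&1/T_{22}\end{pmatrix}.$$
Let $\psi^0=(e^{ikx},e^{-ikx})S_\pm$ for $\pm x>0$.

\begin{proposition}\label{rep}
Let $\K$ be a finite set. Suppose that for every compact $J\subset(0,\infty)\setminus\K$ we have $\Phi_\pm\to I$ uniformly on $J$, and that the kernel $\psi-\psi^0$ defines a compact operator from $L^2(J;\C^2)$ to $L^2(\R)$. Then $W_\pm$ exist and are complete, and
\begin{align}
W_-f(x)&=\frac1{2\pi}\int_0^\infty\bigl(\psi_1(x,k)\hat f(k)+\psi_2(x,k)\hat f(-k)\bigr)dk,\label{W}\\
\bigl(g(H)P_{ac}\bigr)(x,y)&=\frac1{2\pi}\int_0^\infty g(k^2)\psi(x,k)\psi(y,k)^*dk.\label{spec}
\end{align}
\end{proposition}

\begin{proof}
For $V1_{[-n,n]}$, formula \eqref{spec} is classical \cite{DT}. As $n\to\infty$ the corresponding operators converge to $H$ in the strong resolvent sense, because $H$ is limit point at both ends. Their scattering solutions converge to $\psi$, uniformly for $k\in J$ and bounded $x$. Hence $g(H)$ has the kernel \eqref{spec} whenever $g$ is continuous and supported in $\{k^2:k\in J\}$. The spectrum not covered by such sets is countable, so \eqref{spec} holds in general.

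Let $\Omega f$ be the right side of \eqref{W}. By \eqref{spec}, $\Omega\Omega^*=P_{ac}$ and $e^{-itH}\Omega=\Omega e^{-itH_0}$. It remains to show that $(\Omega-1)e^{-itH_0}f\to0$ as $t\to-\infty$ when $\hat f$ is supported in $J\cup-J$. The contribution of $\psi-\psi^0$ tends to zero by compactness. What is left is a sum of freely evolving waves with frequencies of one sign, each restricted to the half-line of that sign. These tend to zero as $t\to-\infty$.
\end{proof}

\section{Solutions near a critical energy}

In Sections 3--5 we assume $V\in\V$. Fix $\kappa\in\K$.

\begin{lemma}\label{crit}
Let $\kappa>0$. At $\pm\infty$, every solution of $Hu=\kappa^2u$ satisfies $|u|+|u'|\lesssim|x|^{\gamma_\pm}$, and some real solution satisfies $|u|+|u'|\asymp|x|^{-\gamma_\pm}$. Only its multiples can tend to zero, and they do so exactly when $\gamma_\pm>0$.
\end{lemma}

\begin{proof}
At $+\infty$ we have $B(x,\kappa)=M/x+B_1$, where $M$ is Hermitian with eigenvalues $\pm\gamma_+$, $B_1=O(1/x)$, and $D=\int_x^\infty B_1=O(x^{-\eta})$. Setting $A=(I-D)Z$ gives $Z'=(M/x+O(x^{-1-\eta}))Z$. Now apply Theorem \ref{lev}. The other end is the same.
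\end{proof}

For exceptional $\kappa$, let $\phi$ be a real solution decaying at both ends, and choose a real solution $\tilde\phi$ with $\phi\tilde\phi'-\phi'\tilde\phi=1$. For singular $\kappa$ and large $R$, put
$$\ell(u)=(u\tilde\phi'-u'\tilde\phi)(0),\qquad \Lambda=R^{1-\gamma}\Big/\int_{-R}^R\phi^2 .$$
Since the amplitudes of $\phi$ vary slowly, $\int_{-R}^R\phi^2\asymp\int_0^R\jb x^{-2\gamma}dx$. Thus
\begin{equation}\label{Lambda}
\Lambda\asymp R^{\min(\gamma,1-\gamma)}\quad(\gamma\ne\tfrac12),\qquad
\Lambda\asymp R^{1/2}/\log R\quad(\gamma=\tfrac12).
\end{equation}
If $\kappa$ is not singular, all terms involving $\ell$ or $\Lambda$ in the statements below are to be omitted.

\begin{lemma}\label{inner}
There is $\eps>0$ such that the following holds for small $\delta>0$ and $R=\eps/\delta$. Let $k\in\C$, $\delta/4\le|k-\kappa|\le4\delta$, $Hu=k^2u$, and $N=|A(R)|+|A(-R)|$. Then
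$$|\ell(u)|\lesssim\Lambda N,\qquad \sup_{|x|\le R}|u-\ell(u)\phi|\lesssim N.$$
If $\kappa$ is singular, some nonzero solution satisfies $|\ell(u)|\asymp\Lambda N$.
\end{lemma}

\begin{proof}
Let $\lambda=k^2-\kappa^2$. Constants called $C$ do not depend on $\eps$ or $\delta$. In particular $|\lambda|R\le C\eps$.

\underline{Case 1}: $\kappa=0$. For large $x$ let $h=\exp(-\int_x^\infty Q)=1+O(x^{-\eta})$ and $Y=(u/h,xhv)^t$. Then $|Y(R)|\lesssim N$ and
$$xY'=\begin{pmatrix}0&h^{-2}\\x^2h^2(U-k^2)&1\end{pmatrix}Y
=\left[\begin{pmatrix}0&1\\a_+&1\end{pmatrix}+O(x^{-\eta}+\delta^2x^2)\right]Y.$$
The constant matrix has trace $1$ and determinant $-a_+\ge0$, so its exponential is bounded in the backward direction. The error has bounded integral with respect to $dx/x$ up to $R$. By Gronwall's inequality, $|u|\lesssim N$ on $[0,R]$. The same argument applies on $[-R,0]$.

\underline{Case 2}: $\kappa>0$ is not exceptional. By Lemma \ref{crit} there are independent solutions $\phi_\pm$ at energy $\kappa^2$ of size $O(|x|^{-\gamma_\pm})$ at $\pm\infty$. The Green function $G(x,y)$ formed from them is bounded, and so is $\partial_xG$. Write
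$$u-\lambda\int_{-R}^RG(\cdot,y)u(y)\,dy=c_+\phi_++c_-\phi_- .$$
Taking the Wronskian with $\phi_\pm$ at $\pm R$ gives $|c_\mp|\le CR^{-\gamma_\pm}(N+\eps\sup|u|)$. Since $|\phi_\mp|\le CR^{\gamma_\pm}$ on $[-R,R]$, we get $\sup|u|\le C(N+\eps\sup|u|)$. Take $\eps$ small.

\underline{Case 3}: $\kappa$ is exceptional. Write $(u,u')=a(\phi,\phi')+b(\tilde\phi,\tilde\phi')$, so that
$$a'=\lambda\tilde\phi u,\qquad b'=-\lambda\phi u.$$
Put $\ell=a(0)$ and $\tilde u=u-\ell\phi$. Let $(r,\gamma')=(0,\gamma)$ if $\gamma<1$, and $(r,\gamma')=(\frac12,\frac12)$ otherwise. Set
$$E=\sup_{|x|\le R}\Bigl(\frac R{\jb x}\Bigr)^r(|\tilde u|+|\tilde u'|),\qquad
N_b=\sum_\pm R^{\gamma_\pm}|b(\pm R)|\le CN.$$
For $0\le x\le R$, integrate $a'$ from $0$ and $b'$ from $R$. As $\gamma_+\ge r$, the quantity $\jb x^{-\gamma_+}|a-\ell|+\jb x^{\gamma_+}|b|$ is at most
$$C\Bigl(\frac{\jb x}R\Bigr)^r(N_b+\eps E)
+C|\lambda\ell|\Bigl(\jb x^{1-\gamma_+}+\jb x^{\gamma_+}\int_x^R\jb y^{-2\gamma_+}dy\Bigr).$$
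The last bracket is $O(R^{1-\gamma})$ if $\gamma<1$, and $O(1)$ otherwise. The same holds for $x\le0$. Absorbing $\eps E$ gives
\begin{equation}\label{E}
E\le C(N_b+\eps|\ell|R^{-\gamma'}).
\end{equation}
We also have
\begin{equation}\label{b}
b(-R)-b(R)=\lambda\Bigl(\ell\int_{-R}^R\phi^2+\int_{-R}^R\phi\tilde u\Bigr).
\end{equation}

If $\gamma\ge1$, then \eqref{b} gives $|\ell|\le C(N/\eps+E)$. With \eqref{E} this yields $|\ell|+E\lesssim N$, so $|u|\lesssim N$.

Now let $\gamma<1$, say $\gamma=\gamma_-$. Evaluating $\ell\phi=u-\tilde u$ and its derivative at $-R$ gives $|\ell|R^{-\gamma}\le C(N+E)$. So $E\lesssim N$ by \eqref{E}, and then $|\ell|\lesssim\Lambda N$ by \eqref{b}.

For the last claim choose $u\ne0$ with $b(R)=0$. Then \eqref{b} gives $N_b\le C\eps(|\ell|/\Lambda+E)$. Since $R^{-\gamma}\le C/\Lambda$, we get $E\lesssim|\ell|/\Lambda$ from \eqref{E}. Hence $N\lesssim|\ell|R^{-\gamma}+E\lesssim|\ell|/\Lambda$.
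\end{proof}

From now on $\eps$ is fixed and $R=\eps/\delta$. A \emph{window} $I_\delta$ is one of the intervals $\kappa\pm[\delta/2,2\delta]$, with the plus sign if $\kappa=0$. A family of functions on windows is \emph{smooth} if $|\partial_k^jm|\lesssim\delta^{-j}$ for $j=0,1,2$.

\begin{lemma}\label{innerS}
For $k\in I_\delta$ a solution is determined by $A_{in}=(A_1(-R),A_2(R))^t$. Let $\Psi$ be the row of solutions for which $A_{in}$ runs through the standard basis. Let $\Sigma$ be the unitary matrix taking $A_{in}$ to $A_{out}=(A_2(-R),A_1(R))^t$. Then $\Sigma$, $\ell(\Psi)/\Lambda$ and $\Psi(x)-\ell(\Psi)\phi(x)$ are smooth, uniformly in $|x|\le R$.
\end{lemma}

\begin{proof}
Let $k$ be complex and within $\delta/4$ of $I_\delta$. By Lemma \ref{inner},
$$\int_{-R}^R|u|^2\lesssim(R+\Lambda R^{1-\gamma})N^2\lesssim RN^2.$$
Integrate $(\im\bar uv)'=-\im(k^2)|u|^2$ over $[-R,R]$ and divide by $\re k\gtrsim\delta$. The result is
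$$\bigl||A_{out}|^2-|A_{in}|^2\bigr|\lesssim R\,|\im k|\,N^2 .$$
So $N\lesssim|A_{in}|$ on a complex neighborhood of $I_\delta$ of width $\asymp\delta$. There the map $u\mapsto A_{in}$ is invertible, and the listed functions are holomorphic. They are bounded by Lemma \ref{inner}, and Cauchy's estimates finish the proof.
\end{proof}

\section{Averaging in the multiplier algebra}

In this section either $1<p<\infty$, or $p=1$ and $V\in\V_1$. The letter $\theta$ denotes a positive number depending on $p$ and $V$, which may decrease from line to line. Integrals of multipliers over bounded intervals are taken in the strong operator sense.

\begin{lemma}\label{avg}
Let $B(x)$, $x\ge R$, be matrices over $\M_p$ (or over $\C$) with $\|B(x)\|\le C/x$. Suppose that $D(x)=\int_x^\infty B$ converges and $\|D(x)\|\le C(R/x)^\theta$. Then $\Phi'=B\Phi$ has a solution with $\|\Phi(x)^{\pm1}-I\|\lesssim(R/x)^\theta$. If $\tilde B$ is a second such function, then
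\begin{equation}\label{compare}
\|\Phi(x)-\tilde\Phi(x)\|\lesssim\|D(x)-\tilde D(x)\|+\int_x^\infty\|D-\tilde D\|\frac{dy}y .
\end{equation}
The constants depend only on $C$ and $\theta$.
\end{lemma}

\begin{proof}
We have $\|D\|\le\frac12$ for $x\ge C'R$. There $\Phi=(I-D)Z$ turns the equation into $Z'=-(I-D)^{-1}BDZ$. This coefficient is integrable, so we can solve by iteration from infinity. On $[R,C'R]$ use Gronwall's inequality. For \eqref{compare}, integrate $(\tilde\Phi^{-1}\Phi)'=\tilde\Phi^{-1}(B-\tilde B)\Phi$ by parts over $[x,\infty)$.
\end{proof}

For a closed set $I$, let $\|m\|_{p,I}$ be the infimum of the $\M_p$ norms of extensions of $m|_I$. This is a Banach algebra norm, and smooth families are bounded in $\|\cdot\|_{1,I_\delta}$. To apply Lemma \ref{avg} on $I$, we multiply $B$ by a real smooth cutoff in $k$ that equals one on $I$. Fix a small $\delta_0$ and put
$$I_*=\{k\in\R:\operatorname{dist}(|k|,\K)\ge\delta_0\}.$$

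\begin{lemma}\label{outer}
For $\pm x\ge0$ we have $\|\Phi_\pm(x)-I\|_{p,I_*}\lesssim\jb x^{-\theta}$. For each $\kappa\in\K$ there are matrices $\Phi_\pm^0\in SU(1,1)$, which are $C^\infty$ functions of $(k-\kappa)x\neq0$, such that for $\pm x\ge R$
\begin{equation}\label{outerest}
\|\Phi^0_\pm(x)-I\|_{1,I_\delta}\lesssim R/|x|,\qquad
\|\Phi_\pm(x)-\Phi_\pm^0(x)\|_{p,I_\delta}\lesssim|x|^{-\theta}.
\end{equation}
In these norms the $x$-derivatives of $\Phi_\pm$ and $\Phi_\pm^0$ are $O(1/|x|)$ for large $|x|$.

If $V\in\V_1$, $\eta>\frac12$ and $\kappa>0$, then for $k,k'\in I_\delta$
\begin{equation}\label{holder}
|\Phi_\pm(\pm R,k)-\Phi_\pm(\pm R,k')|\lesssim(|k-k'|/\delta)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $x>0$ large. For $x\le x'\le2x$, the function $\int_x^{x'}q(y)e^{\pm2iky}dy$ is $O(1)$ in $\M_1$ and $O(x^{-\eta})$ in $\M_2$. Interpolating and summing over dyadic intervals gives
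$$\Bigl\|\int_x^\infty q(y)e^{\pm2iky}dy\Bigr\|_{\M_p}\lesssim x^{-\theta}.$$
For $p=1$ this is immediate from the definition of $\V_1$.

The terms of $B$ coming from $P_+$ have the form $e^{2i(\nu\pm k)x}/x$. By one integration by parts, the integral of such a term over $[x,\infty)$ has norm $\lesssim x^{-1}\|(\nu\pm k)^{-1}\|_{1,I}$. The term containing $U$ has norm $\lesssim x^{-2}\|k^{-1}\|_{1,I}$. Thus Lemma \ref{avg} gives the claim on $I_*$.

On $I_\delta$, split $B=B_0+B_1$ as follows. If $\kappa>0$, let $B_0$ consist of the two terms of frequency $\pm2(k-\kappa)$ coming from $P_+$. If $\kappa=0$, let it be the second term of \eqref{sys} with $a_+/x^2$ in place of $U$. In both cases $xB_0$ is a $C^\infty$ function of $(k-\kappa)x$. For $x\ge R$,
$$\|B_0\|+\|B_1\|\lesssim\frac1x,\qquad
\Bigl\|\int_x^\infty B_0\Bigr\|_{1,I_\delta}\lesssim\frac Rx,\qquad
\Bigl\|\int_x^\infty B_1\Bigr\|_{p,I_\delta}\lesssim x^{-\theta}.$$
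Let $\Phi_+^0$ be the solution belonging to $B_0$. Then \eqref{outerest} follows from Lemma \ref{avg}.

For \eqref{holder}, let $h=|k-k'|$. If $|\nu|\gtrsim\delta$, then $\int_x^\infty e^{2i\nu y}dy/y$ is $O(R/x)$ and has $\nu$-derivative $O(R)$. The part of $B$ not coming from $P_+$ changes by $O(x^{-1-\eta}(hx)^{1/2})$ when $k$ is replaced by $k'$. Hence
$$|D(x,k)-D(x,k')|\lesssim h^{1/2}(Rx^{-1/2}+x^{1/2-\eta}),$$
and \eqref{compare} applies.
\end{proof}

Call a family of functions on windows \emph{regular} if it is the sum of a smooth family and one with $\|\cdot\|_{p,I_\delta}\lesssim\delta^\theta$. Sums and products of regular families are regular.

\begin{proposition}\label{states}
\begin{enumerate}
\item $\|S_\pm\|_{p,I_*}<\infty$.
\item For small $\delta$, the families $S_\pm$, $\ell(\psi)/\Lambda$ and $\psi(x)-\ell(\psi)\phi(x)$ are regular, uniformly in $|x|\le R$.
\item If $\kappa$ is singular, then $|\ell(\psi)|\asymp\Lambda$ on $I_\delta$. If also $V\in\V_1$ and $\eta>\frac12$, then $\ell(\psi)/\Lambda$ obeys the H\"older bound \eqref{holder}.
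\end{enumerate}
\end{proposition}

\begin{proof}
(1) Replace $B$ by $\chi B$, where $\chi$ is smooth and real, equals one on $I_*$, and vanishes near $\pm\K$. Expand the propagator from $-X$ to $X$ in iterated integrals. A term containing $U$ has a factor $\chi/k\in\widehat{L^1}$. Every other nonconstant term is a power of $\chi$ times the Fourier transform of an absolutely continuous measure. So the entries lie in $\C+\widehat{L^1}$. By Lemma \ref{avg} they converge in $\M_p$ as $X\to\infty$. The limit is in $SU(1,1)$ for every $k$ and equals $T$ on $I_*$. Now use Theorem \ref{facts}(2).

(2) Write $\Phi_\pm(\pm R)^{-1}=\bigl(\begin{smallmatrix}\mathsf a_\pm&\mathsf b_\pm\\ \bar{\mathsf b}_\pm&\bar{\mathsf a}_\pm\end{smallmatrix}\bigr)$. The incoming data of a solution are $\Gamma A_{in}$, where
$$\Gamma=\diag(\mathsf a_-,\bar{\mathsf a}_+)+\diag(\mathsf b_-,\bar{\mathsf b}_+)\Sigma .$$
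Hence $\psi=\Psi\Gamma^{-1}$. The numbers $\mathsf a_\pm$ are bounded and $|\mathsf a_\pm|^2-|\mathsf b_\pm|^2=1$, so $|\mathsf b_\pm/\mathsf a_\pm|$ stays away from $1$. As $\Sigma$ is unitary, $\Gamma^{-1}$ is bounded.

The same is true of the matrix $\Gamma_0$ formed from $\Phi_\pm^0$. That matrix is smooth, so $\Gamma_0^{-1}$ is smooth. By \eqref{outerest}, $\|\Gamma-\Gamma_0\|_{p,I_\delta}\lesssim\delta^\theta$, and a Neumann series shows that $\Gamma^{-1}$ is regular. The claims now follow from Lemma \ref{innerS} and $A(\pm\infty)=\Phi_\pm(\pm R)^{-1}A(\pm R)$.

(3) The solution in the last sentence of Lemma \ref{inner} equals $\psi\Gamma A_{in}$, and $|\Gamma A_{in}|\lesssim N$. So $|\ell(\psi)|\gtrsim\Lambda$. The H\"older bound passes from $\Phi_\pm$ to $\Gamma^{-1}$, and then to $\ell(\psi)/\Lambda$.
\end{proof}

\section{Proof of Theorems \ref{Lp} and \ref{disp}}

We need one fact about multipliers that depend on $x$. Let $T_m$ be the operator with multiplier $m$.

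\begin{lemma}\label{freeze}
Let $1<p<\infty$ and let $I$ be an interval. Suppose that $\|m(x)\|_{\M_p}\le\lambda\lesssim1$ on $I$ and $\int_I\|\partial_xm\|_{\M_p}dx\lesssim1$. Then $f\mapsto(T_{m(x)}f)(\pm x)$ maps $L^p(\R)$ to $L^p(I)$ with norm $\lesssim\lambda^{1-1/p}$.
\end{lemma}

\begin{proof}
Split $I$ into $n\asymp1/\lambda$ intervals on each of which $\int\|\partial_xm\|\lesssim1/n$. On the interval starting at $x_j$, write $m(x)=m(x_j)+\int_{x_j}^x\partial_ym\,dy$. By Minkowski's inequality the norm on that interval is $O(\lambda)$. The total is $O(n^{1/p}\lambda)$.
\end{proof}

Choose a partition of unity $1=\chi_*+\sum\chi_\delta$ on $(0,\infty)\setminus\K$. The sum runs over all windows with $\delta=2^{-j}\delta_0$, $j\ge0$, and $\chi_\delta$ is a smooth family supported in $I_\delta$. The function $\chi_*$ is smooth, even and supported in $I_*$.

\begin{proof}[Proof of Theorem \ref{Lp}]
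We split the kernel in \eqref{W} into three parts.

The first part is $\psi^0$. By Proposition \ref{states}, $S_\pm1_{k>0}$ has entries in $\M_p$: near each $\kappa$ the smooth pieces add up to a Mikhlin multiplier, and the other pieces have summable norms. So this part is bounded on $L^p$.

The second part consists of the terms of $\psi-\psi^0$ that come, through \eqref{psi}, from
$$\chi_*(\Phi_\pm-I)\qquad\text{and}\qquad\chi_\delta1_{|x|\ge R}(\Phi_\pm-\Phi^0_\pm).$$
Apply Lemmas \ref{outer} and \ref{freeze} on $[-1,0]$, on $[0,1]$, and on dyadic intervals. The first term is bounded, and its restriction to $|x|\ge X$ has norm $O(X^{-\theta})$. With $p=2$ and $\delta_0$ arbitrarily small, this verifies the hypotheses of Proposition \ref{rep}. The other terms have norms $O(R^{-\theta})$, which are summable.

The third part is what remains on the windows. For fixed $x$, the piece on $I_\delta$ has $\M_p$ norm $O(R/|x|)$ if $R\le|x|$. If $R>|x|$, then by Proposition \ref{states} and \eqref{Lambda} its norm is
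$$\lesssim1+\Lambda|\phi(x)|\lesssim(R/\jb x)^\sigma .$$
Let $\sigma<1/p<1$. By Bernstein's inequality, this part of $W_-f(x)$ is at most a constant times
$$\|f\|_p\Bigl(\sum_{R\le|x|}\frac{R^{1-1/p}}{|x|}+\sum_{R>|x|}\frac{R^{\sigma-1/p}}{\jb x^\sigma}\Bigr)\lesssim\jb x^{-1/p}\|f\|_p .$$
Thus $W_-$ has weak type $(p,p)$ for all such $p$, and Marcinkiewicz interpolation gives strong type.

For the converse, let $\kappa$ be a singular point at which $\sigma$ is attained, and put $h=\phi1_{[0,1]}$. By Proposition \ref{states},
\begin{equation}\label{h}
\tilde h(k):=\int\psi(x,k)h(x)\,dx=\|h\|_2^2\,\ell(\psi)+O(1),\qquad|\tilde h|\asymp\Lambda\ \text{ on }I_\delta .
\end{equation}
The components of $\tilde h(k)$ are the conjugates of $\widehat{W_-^*h}(\pm k)$. If $W_-$ is bounded on $L^p$ with $p>2$, then $W_-^*h\in L^{p'}$. The Hausdorff--Young inequality gives $\tilde h\in L^p$, so $\sum\delta\Lambda^p<\infty$. By \eqref{Lambda} this forces $p\sigma<1$. For $p<2$ the inequality $p\sigma<1$ holds automatically.
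\end{proof}

\begin{proof}[Proof of Theorem \ref{disp}]
Take $t>0$. We use Section 4 with $p=1$ to bound \eqref{spec} for $g(k^2)=e^{-itk^2}1_{k\le L}$, uniformly in large $L$. By van der Corput's lemma, for any interval $I$,
\begin{equation}\label{vdc}
\Bigl|\int_Ie^{-itk^2}m(k)\,dk\Bigr|\lesssim t^{-1/2}\|m\|_{\M_1}.
\end{equation}
This settles the term with $\chi_*$.

On a window, Lemma \ref{outer} and Proposition \ref{states} give
\begin{equation}\label{split}
\psi(x,k)=e^{ikx}m_++e^{-ikx}m_-+1_{|x|<R}\,\phi(x)\ell(\psi).
\end{equation}
Here each $m_\pm$ is a smooth family plus an error of norm $O(\delta^\theta+1_{R\le|x|}R/|x|)$. The errors have bounded sum over $\delta$, uniformly in $x$.

Consider first the products in $\psi(x,k)\psi(y,k)^*$ that do not involve the last term of \eqref{split}. Those containing an error are handled by \eqref{vdc}. The rest give sums
$$\sum_\delta\int e^{-itk^2+ikz}\chi_\delta m\,dk,\qquad z=\pm x\pm y,$$
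with $m$ smooth. Each term is $O(\delta)$. Boundedly many windows have $\delta/4\le|z/2t-\kappa|\le4\delta$, and these contribute $O(t^{-1/2})$. On any other window one integration by parts gives $O(1/(t\delta))$. Since $\sum\min(\delta,1/(t\delta))\lesssim t^{-1/2}$, this proves (1).

Now let $\sigma>0$ and $t\ge2$. By \eqref{vdc}, the products with one factor $\ell(\psi)$ contribute
$$\lesssim\sum\Lambda\min(\delta,t^{-1/2})\lesssim t^{-(1-\sigma)/2}.$$
For two such factors we use $k^2$ as the variable of integration. The H\"older bound in Proposition \ref{states} shows that they contribute
$$\lesssim\sum\Lambda^2\delta\,(1+t\delta)^{-1/2}.$$
By \eqref{Lambda} this is $O(t^{-(1-2\sigma)}+t^{-1/2}\log t)$ if $\sigma<\frac12$, and $O(1/\log t)$ if $\sigma=\frac12$. The upper bounds follow.

For sharpness, take $\kappa$ and $h$ as in \eqref{h}, and let $\varrho$ be the spectral measure of $P_{ac}h$. Then $|\hat\varrho(t)|\lesssim\min(1,d(t))$. Testing against a Fej\'er kernel gives
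$$\varrho([\kappa^2,\kappa^2+\delta])\lesssim\delta\int_0^{1/\delta}\min(1,d(t))\,dt .$$
By \eqref{h} the left side is $\gtrsim\delta^{1-2\sigma}$ if $\sigma<\frac12$, and $\gtrsim1/\log(1/\delta)$ if $\sigma=\frac12$. This proves (3). It also shows that $d(t)\lesssim t^{-\mu'}$ with $\mu'<1$ implies $\mu'\le1-2\sigma$.

Finally, assume this bound on $d(t)$ and choose a window with $\delta\asymp t^{-1/2}$. By Proposition \ref{states}(3), there is a subinterval of length $\asymp\delta$ on which a unimodular constant times one component of $\tilde h$, say the first, has real part $\gtrsim\Lambda$. Let $\hat f=e^{itk^2}\chi$, where $\chi\ge0$ is a bump adapted to this subinterval. Since $t\delta^2\asymp1$, we have $\|f\|_p\lesssim1$ for $1<p<2$. Interpolation and Theorem \ref{Lp} give
$$t^{-(1-\sigma)/2}\asymp\Lambda\delta\lesssim|\langle e^{-itH}W_-f,h\rangle|\lesssim t^{-\mu'(2/p-1)} .$$
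Let $t\to\infty$ and then $p\downarrow1$. We obtain $\mu'\le(1-\sigma)/2$.
\end{proof}

\section{Phases at low energy}

In this section we use \eqref{sys} with $Q=0$ and $U=V$. We write $k=\delta\xi$ with $\xi\in[1,2]$, and limits as $\delta\to0$ are uniform in $\xi$ unless they are called weak.

Let $A$ be the amplitude of $\psi_2$. Call $m\in L^\infty([1,2])$ a \emph{limit amplitude} if there are $\delta_n\to0$ and $x_n\in\R$ such that
\begin{enumerate}
\item $A(x_n,\delta_n\xi)$ is bounded and $A_2(x_n,\delta_n\xi)\to m$ weakly;
\item for each $z\in\R$, the propagator from $x_n$ to $x_n+z/\delta_n$ tends to $I$.
\end{enumerate}

\begin{lemma}\label{test}
Assume \eqref{W}, and let $m_0\in L^\infty([1,2])$ be nonzero. Suppose that $m_0e^{i\vartheta}$ is a limit amplitude for real $C^\infty$ functions $\vartheta$ with arbitrarily large $\min|\vartheta''|$. Then $W_-$ is unbounded on $L^p$ for all $p\ne2$, even after a cutoff to low energies.\footnote{Testing against a curved phase is also the mechanism in \cite{HT2}.}
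\end{lemma}

\begin{proof}
Suppose that $W_-$ is bounded on $L^p$. By interpolation with $L^2$ we may assume $1<p<\infty$. Let $m$ be a limit amplitude and $\hat g\in C_c^\infty((1,2))$. Define $f_n$ by $\hat f_n(-k)=\delta_n^{-1}\hat g(k/\delta_n)e^{ikx_n}$, so that $\|f_n\|_p=\delta_n^{-1/p}\|g\|_p$. Then
$$W_-f_n(x_n-z/\delta_n)=\frac1{2\pi}\int\bigl(e^{i\xi z}A_2(x_n)+e^{-i\xi z}e^{2ikx_n}A_1(x_n)\bigr)\hat g(\xi)\,d\xi+o(1).$$
Along a subsequence, this converges for every $z$ to $T_mg(z)$ plus a function with negative frequencies. Fatou's lemma and the boundedness of the Riesz projection give $\|T_mg\|_p\le C\|g\|_p$, with $C$ independent of $m$.

Choose $g_1,g_2$ of this type with $\langle T_{m_0}g_1,g_2\rangle\ne0$. If $p>2$, let $\hat g=e^{-i\vartheta}\hat g_1$ and $m=m_0e^{i\vartheta}$. Then $|\langle T_{m_0}g_1,g_2\rangle|\lesssim\|g\|_p$. But $\|g\|_2$ is fixed, while $\|g\|_\infty\lesssim(\min|\vartheta''|)^{-1/2}$ is arbitrarily small. This is a contradiction. If $p<2$, put the phase on $g_2$ instead.
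\end{proof}

To compute limit amplitudes we use approximate solutions of the Riccati equation. Given a complex function $w$ with $|w|<k/2$, set $F=w'+2ikw+w^2-V$ and write
$$u=z_1+z_2,\qquad u'=(ik+w)z_1+(-ik+\bar w)z_2 .$$
Let $E'=w$, $z_1=e^{ikx+E}Z_1$ and $z_2=e^{-ikx+\bar E}Z_2$. Direct substitution gives
\begin{gather}
A=(I+O(|w|/k))\diag(e^E,e^{\bar E})Z,\label{AZ}\\
Z'=\frac i{2(k+\im w)}\begin{pmatrix}F&\bar Fe^{-2i(kx+\im E)}\\-Fe^{2i(kx+\im E)}&-\bar F\end{pmatrix}Z.\label{Z}
\end{gather}

Now assume \eqref{family} and \eqref{range}. For $x>0$ let $V_1=cx^{-\beta}\sin(2x^\alpha)$ and $\omega=\alpha x^{\alpha-1}$, and take
$$w=\frac{cx^{-\beta}}4\Bigl(\frac{e^{-2ix^\alpha}}{k-\omega}-\frac{e^{2ix^\alpha}}{k+\omega}\Bigr),\qquad\rho=\frac{x^{-\beta}}{k+\omega}.$$
On an interval where $|k-\omega|\gtrsim k+\omega$, we have
\begin{equation}\label{w}
|w|\lesssim\rho,\qquad w'+2ikw=V_1+O(\rho/x),\qquad F=w^2+O(\rho/x+x^{-2}).
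\end{equation}
On every interval used below, $\rho$ is comparable to a multiple of a negative power of $x$. Hence $\int\rho\,dx/x\lesssim\sup\rho$, and
\begin{equation}\label{intw}
\int_x^yw=\frac1{2ik}\int_x^yV_1+O\Bigl(\sup_{[x,y]}\frac\rho k\Bigr).
\end{equation}

\begin{lemma}\label{nonres}
Let $I$ be an interval, depending on $\delta$ and possibly unbounded, on which either $\omega\ge4k$ throughout or $\omega\le k/4$ throughout. Suppose that, as $\delta\to0$,
$$\sup_I\frac\rho\delta\to0,\qquad \sup_I\frac{x\rho^2}\delta+\int_I\frac{\rho^2}\delta=O(1),\qquad\inf_Ix\min(\delta,\omega)\to\infty .$$
Then, uniformly in $x,y\in I$, the propagator of \eqref{sys} from $x$ to $y$ equals $\diag(e^{i\vartheta},e^{-i\vartheta})+o(1)$, where
\begin{equation}\label{phase}
\vartheta(x,y)=-\frac1{2k}\int_x^yV_1+\frac{c^2}{16k}\int_x^y\frac{r^{-2\beta}\,dr}{\omega(r)^2-k^2}.
\end{equation}
Moreover $\vartheta(x,y)\to0$ if $|x-y|=O(1/\delta)$.
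\end{lemma}

\begin{proof}
By \eqref{w}, the coefficient in \eqref{Z} is bounded in $L^1(I)$. Replacing $k+\im w$ by $k$ and $F$ by $w^2$ changes it by $o(1)$ in $L^1$. The non-oscillating part of $w^2$ is $c^2x^{-2\beta}/(8(\omega^2-k^2))$, and on the diagonal it produces the second term of \eqref{phase}.

The other diagonal terms have phases $\pm4x^\alpha$. Up to sign, the off-diagonal terms have phases $2kx$ or $2kx\pm4x^\alpha$, whose derivatives have modulus at least $k$. They also carry the factor $e^{\pm2i\im E}$, whose derivative is $O(\rho)$. Integrating by parts, the integrals of all these terms over subintervals of $I$ are
$$\lesssim\sup_I\frac1{x\min(\delta,\omega)}+\sup_I\frac\rho\delta=o(1).$$
The integration by parts that proved \eqref{compare} shows that they change the propagator by $o(1)$. Now use \eqref{AZ} and \eqref{intw}. Finally, if $|x-y|=O(1/\delta)$, both terms of \eqref{phase} are $O(\sup_I\rho/\delta)$.
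\end{proof}

When $\alpha<1$, a slow wave meets a point where $\omega=k$. The next lemma carries us across it. The computation is of Landau--Zener type.

\begin{lemma}\label{LZ}
Let $\alpha<1$ and $3\alpha+2\beta\ge4$. Define $x_-<x_+$ by $\omega(x_-)=8\delta$ and $\omega(x_+)=\delta/4$. As $\delta\to0$, the propagator from $x_-$ to $x_+$ stays bounded and its diagonal entries converge.
\end{lemma}

\begin{proof}
Define $X$ by $X^{\alpha-1}=\delta$, and put $N=X^\alpha$ and $\nu=X^{(4-3\alpha-2\beta)/2}$. Then $N\to\infty$, and either $\nu=1$ or $\nu\to0$. The variable $\tau=x/X$ runs over a fixed interval. In this variable the coefficient of \eqref{sys} is $B_0+B_1+o(1)$, where
$$B_0=\sqrt N\,g\begin{pmatrix}0&e^{iN\varphi}\\e^{-iN\varphi}&0\end{pmatrix},\qquad
g=-\frac{c\nu\tau^{-\beta}}{4\xi},\qquad\varphi=2(\tau^\alpha-\xi\tau).$$
The matrix $B_1=O(\nu\sqrt N)$ has diagonal terms with phases $\pm2N\tau^\alpha$ and off-diagonal terms with phases $\pm2N(\tau^\alpha+\xi\tau)$. These phases have no critical points.

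Obtain $D$ from $B_1$ by dividing each term by the derivative of its exponent, so that $D=O(N^{-1/2})$. With $A=(I+D)Y$, the coefficient becomes
$$B_0+[B_0,D]+B_1D+o(1)=B_0+i\nu^2d(\tau,\xi)\diag(1,-1)+K+o(1).$$
Here $d$ is real, smooth and independent of $N$; it comes from the commutator of the two off-diagonal terms of $B_1$. The matrix $K$ is a finite sum of bounded smooth matrices times $e^{2iN(j\tau^\alpha+l\xi\tau)}$ with $(j,l)\ne(0,0)$.

First drop $K+o(1)$, and call the result the model system. Let $\tau_*$ be the critical point of $\varphi$. It is interior and nondegenerate. Let $L$ be large. On $|\tau-\tau_*|\ge L/\sqrt N$, form $D_0=O(N^{-1/2}|\tau-\tau_*|^{-1})$ from $B_0$ as we formed $D$ from $B_1$, and substitute again. The coefficient becomes
$$i(\nu^2d+g^2/\varphi')\diag(1,-1)+O(N^{-1/2}|\tau-\tau_*|^{-2}).$$
So on each side of $\tau_*$ the model propagator is a diagonal unitary matrix plus $O(1/L)$. The sum of the phases from the two sides converges to a principal value integral.

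On $|\tau-\tau_*|\le L/\sqrt N$, use the variable $\sqrt N(\tau-\tau_*)$ and conjugate by a diagonal unitary matrix to remove $e^{\pm iN\varphi(\tau_*)}$. The coefficient then converges uniformly on $[-L,L]$, and so does the propagator. Taking one fixed $L$ shows that the model propagators over all subintervals are uniformly bounded. Letting $N\to\infty$ and then $L\to\infty$ shows that the diagonal entries of the full model propagator converge.

By Gronwall's inequality, the propagators stay bounded when $K+o(1)$ is restored. Their $\tau$-derivatives are $O(\sqrt N)$. In Duhamel's formula for the difference, remove small neighborhoods of the critical points of the phases in $K$, and integrate by parts elsewhere. This shows that the difference tends to zero.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{symbol}}

\begin{proof}[Proof of Theorem \ref{main}]
We describe the end $+\infty$; the other follows by reflection. Let
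$$Q_0(x)=-\int_x^\infty V_1=-\frac c{2\alpha}x^{-s}\cos(2x^\alpha)+O(x^{-s-\alpha}).$$
If $s>1$, take $Q=Q_0$ for large $x$. This shows that $V\in\V_1$, with $P_\pm=0$ and $a_\pm=0$.

If $s=1$, put $a=-c^2/(8\alpha^2)$ and
$$Q=Q_0+\int_x^\infty(Q_0^2+ay^{-2})\,dy=Q_0+O(x^{-1-\alpha}).$$
Then $V_1-Q'-Q^2=ax^{-2}+O(x^{-2-\alpha})$. If $\alpha\ne1$, van der Corput's lemma on dyadic intervals gives $\int_x^\infty Qe^{i\xi y}dy=O(x^{-\alpha/2})$ uniformly in $\xi$. So $V\in\V$ with $P_\pm=0$. If $\alpha=1$, then $V\in\V_1$ with $P_\pm=-\frac c2\cos2x$, so $\K=\{0,1\}$ and $\gamma=|c|/4$. Parts (2) and (3) now follow from Theorem \ref{Lp}.

From here on $s<1$. We first check the hypotheses of Proposition \ref{rep} with $\K=\{0,1\}$. For $k\in J$ and large $x$, \eqref{w} holds with $\rho\asymp x^{-\max(s,\beta)}\in L^2$. By \eqref{AZ}--\eqref{intw},
$$\Phi_+=(I+O(\rho))\diag\bigl(e^{Q_0/2ik},e^{-Q_0/2ik}\bigr)Z,\qquad Z\to I,\quad\sup_J|Z'|\in L^1 .$$
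The term $O(\rho)$ gives a Hilbert--Schmidt kernel. In the remaining terms, expand the exponentials in powers of $Q_0$ and write $Z-I=-\int_x^\infty Z'$. By Plancherel's theorem, the restriction of $\psi-\psi^0$ to $x>X$ has operator norm tending to zero as $X\to\infty$. On bounded sets the kernel is bounded, so the operator is compact.

It remains to verify the hypothesis of Lemma \ref{test}. Fix a large $M$. In each case we let $R\to\infty$ and $\delta\to0$ along a sequence, and take $x_n=R$. Condition (2) in the definition of a limit amplitude is supplied by the last sentence of Lemma \ref{nonres}.

\underline{Case 1}: $\alpha\ge1$, so $\frac12<s<1$. Let $\delta=R^{1-2s}/M$. On $[R/2,\infty)$ we have $\rho\asymp x^{-s}$. Also $R^{-s}/\delta=MR^{s-1}\to0$ and $\delta R\to\infty$, so Lemma \ref{nonres} applies. Since $A_2(+\infty)=1$, we obtain the limit amplitude $e^{ic_1M/\xi}$, where $c_1>0$ does not depend on $M$.

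\underline{Case 2}: $\alpha<1$ and $3\alpha+2\beta<4$. Take $R$ with $c\cos(2R^\alpha)=|c|$, and define $\delta$ by
$$\max\bigl(R^{-s}/\delta,\ R^{1-2\beta}/\delta^3\bigr)=M.$$
For fixed $M$ we have $\delta\gtrsim R^{(1-2\beta)/3}$. So on $[R/2,\infty)$,
$$\omega/\delta\lesssim R^{(3\alpha+2\beta-4)/3}\to0,\qquad\rho\asymp x^{-\beta}/\delta,\qquad\rho/\delta\lesssim R^{(\beta-2)/3}\to0 .$$
Lemma \ref{nonres} applies again. Along a subsequence we get the limit amplitude $\exp(-iM_1\xi^{-1}-iM_3\xi^{-3})$, with $M_1,M_3\ge0$ and $M_1+M_3\asymp M$.

\underline{Case 3}: $\alpha<1$ and $3\alpha+2\beta\ge4$, so $s\ge1-\alpha/2>\frac12$. We use the notation of Lemma \ref{LZ}. On $[x_+,\infty)$ we have $\rho/\delta\lesssim\nu/\sqrt N$ and $\int\rho^2/\delta\lesssim\nu^2$. So Lemma \ref{nonres} applies there, and by scaling $\vartheta(x_+,\infty)$ converges. By Lemma \ref{LZ}, the propagator $\bigl(\begin{smallmatrix}\mathsf a&\mathsf b\\ \bar{\mathsf b}&\bar{\mathsf a}\end{smallmatrix}\bigr)$ from $x_-$ to $+\infty$ is bounded, and $\mathsf a$ converges uniformly.

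For $\psi_2$ we have $|A_1|\le|A_2|$ everywhere, and $\bar{\mathsf b}A_1(x_-)+\bar{\mathsf a}A_2(x_-)=1$. Thus $\bar{\mathsf a}A_2(x_-)=(1+\zeta)^{-1}$, where $|\zeta|\le|\mathsf b/\mathsf a|$ stays away from $1$. It follows that $A(x_-)$ is bounded and $\re(\bar{\mathsf a}A_2(x_-))\ge\frac12$. Fix a sequence $\delta\to0$ along which $A_2(x_-)$ has a weak limit $m_0$. Then $m_0\ne0$, and $m_0$ does not depend on $M$.

Define $R$ by $R^{1-2s}=M\delta$. Since $(R/X)^{2s-1}=\nu^2/M$, we have $R<x_-/2$ for large $M$. As in Case 1, Lemma \ref{nonres} applies on $[R/2,x_-]$. It gives
$$\vartheta(R,x_-)=\frac{c^2}{16}\sum_{j\ge0}k^{2j-1}\int_R^{x_-}x^{-2\beta}\omega^{-2j-2}dx+o(1).$$
Every term of the series is convex in $\xi$, and the first is $\xi^{-1}$ times a number comparable to $M$. The sum is bounded and holomorphic near $[1,2]$. Along a subsequence it converges to some $\vartheta_M$ with $\vartheta_M''\gtrsim M$, and $m_0e^{i\vartheta_M}$ is a limit amplitude.

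In all three cases Lemma \ref{test} proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{symbol}]
Since $V\in L^1$, we have $\sup_J|\Phi_\pm'|\in L^1$, and Proposition \ref{rep} applies as above. Choose $R\to\infty$ with $|\int_R^\infty V|\asymp R^{1-\mu}$, and put $\delta=|\int_R^\infty V|/M$. For fixed $M$ we have $\delta R\to\infty$, and the coefficient of \eqref{sys} is bounded in $L^1([R/2,\infty))$. Integrating by parts, the integrals of its off-diagonal entries over subintervals are $O(R^{-\mu}/\delta^2)=O(R^{\mu-2})$. The same bound holds for the integral of its norm over intervals of length $O(1/\delta)$.

As in Lemma \ref{nonres}, the off-diagonal entries therefore change the propagator by $o(1)$. Hence one of $e^{\pm iM/(2\xi)}$ is a limit amplitude, and Lemma \ref{test} applies.
\end{proof}

\end{document}
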